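\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsfonts,amssymb,mathrsfs}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{lemma}[theorem]{\bf Lemma}
\newtheorem{corollary}[theorem]{\bf Corollary}
\newtheorem{proposition}[theorem]{\bf Proposition}
\newenvironment{proof}[1][Proof]{\noindent{\sc #1.}\ }{\hfill$\square$\par\medskip}
\numberwithin{equation}{section}
\def\L{\mathscr{L}}
\def\A{\mathcal{A}}
\def\R{\mathbb{R}}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\p{\partial}
\def\eps{\varepsilon}
\def\phi{\varphi}

\begin{document}
\title{A Short Proof of Sharp Estimates for Geman--Yor Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the two-sided bounds of Cibelli, Polidoro and Rossi for the fundamental solution of the
degenerate parabolic equation of arithmetic Asian options. We obtain them in a stronger form, where both sides contain
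the value function of the associated control problem at the same point.

Both bounds come from one entropy inequality, which compares the equation with its constant coefficient model. We need
no Harnack inequality, no Moser iteration and no solution of the control problem.
\end{abstract}

\section{Introduction}

Aronson's theorem \cite{Aronson} places the fundamental solution of a uniformly parabolic equation in divergence form
between two Gaussian functions, with constants that do not depend on the regularity of the coefficients. It rests on
the work of Nash \cite{Nash} and Moser \cite{Moser}, and Fabes and Stroock \cite{FS} later recovered it by Nash's
method. When the operator is degenerate and has a drift, the Gaussian exponent gives way to the least cost of steering
one point to the other.

Cibelli, Polidoro and Rossi \cite{CPR} proved a result of this kind for the operator
\begin{equation}\label{e-L}
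 \L u = x\p_x\big(a(x,y,t)\,x\p_x u\big)+b(x,y,t)\,x\p_x u+x\p_y u-\p_t u,
 \qquad (x,y,t)\in\R^+\times\R\times[0,T].
\end{equation}
It governs the price of an arithmetic Asian option, $x$ being the price of the asset and $y$ its time integral. The
relevant cost is the \emph{value function}
\begin{equation}\label{e-Psi}
 \Psi(x,y,t;x_0,y_0,t_0)=\inf\int_0^{t-t_0}\omega^2(s)\,ds,
\end{equation}
where $\omega$ ranges over the controls that steer the system $\dot q_1=\omega q_1$, $\dot q_2=q_1$ from $(x,y)$ to
$(x_0,y_0)$ in time $t-t_0$, and $\inf\emptyset=+\infty$.

In this note we derive their bounds from the following fact. Let $P$ be the evolution operator of $\L$ over some time
interval, and $Q$ that of the model $a\equiv1$, $b\equiv0$. Then, for non-negative $\phi,\psi$ with unit norm in
$L^2(x^{-1}dx\,dy)$,
\begin{equation}\label{e-idea}
 c\,\langle\psi,Q\phi\rangle^{1/\theta}\le\langle\psi,P\phi\rangle\le C\,\langle\psi,Q\phi\rangle^{\theta},
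\end{equation}
where $\theta\in\,]0,1[$ depends only on the bounds of the coefficients. To prove this we move the coefficients along a
segment, and control the derivative of $\langle\psi,P\phi\rangle$ by an entropy. The right inequality in \eqref{e-idea}
gives the on-diagonal estimate. The left one gives the whole lower bound in one application. The model is handled by a
Gaussian integral in one variable.

\medskip

The plan is the following. Sections \ref{s-results} and \ref{s-literature} contain the statements and a discussion of
earlier work. Section \ref{s-stoch} describes the diffusion associated with $\L$ and the density of the model. Section
\ref{s-comp} is devoted to \eqref{e-idea}. In Section \ref{s-lower} we find the size of $\Psi$ and obtain the lower
bound. Section \ref{s-upper} contains the upper bound and completes the proof.

\subsection{Assumptions and main results}\label{s-results}

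Our hypotheses are those of \cite{CPR}. The functions $a,b$ are smooth, and for some positive $\lambda,\Lambda$
\begin{equation}\label{e-hyp}
 \lambda\le a\le\Lambda,\qquad |b|,\ |\p_x(xa)|,\ |\p_x(xb)|\le\Lambda
 \qquad\text{in }\R^+\times\R\times[0,T].
\end{equation}
As there, the fundamental solution $\Gamma(x,y,t;x_0,y_0,t_0)$ is the transition density, with respect to
$dx_0\,dy_0$, of the diffusion associated with $\L$, and it is zero for $t\le t_0$. Its existence, a classical
consequence of H\"ormander's theorem \cite{Hormander}, is a standing assumption in the main theorem of \cite{CPR} and in
ours. Of its regularity we only use continuity in $(x,y,x_0,y_0)$.

\begin{theorem}\label{th-main}
Assume \eqref{e-hyp}, and let $0\le t_0<t\le T$. If $y\ge y_0$, then $\Gamma(x,y,t;x_0,y_0,t_0)=0$. If $y<y_0$, then
\begin{equation}\label{e-main}
 \frac{c^-}{x_0^2(t-t_0)^2}\,e^{-C^-\Psi}\le\Gamma(x,y,t;x_0,y_0,t_0)\le\frac{C^+}{x_0^2(t-t_0)^2}\,e^{-c^+\Psi},
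\end{equation}
where $\Psi=\Psi(x,y,t;x_0,y_0,t_0)$. The positive constants $C^-,c^+$ depend only on $\lambda,\Lambda$, and the
positive constants $c^-,C^+$ only on $\lambda,\Lambda,T$.
\end{theorem}

The bounds of \cite[Theorem 1.3]{CPR} involve $\Psi$ at two shifted points. They follow at once, and the constants no
longer depend on the shift.

\begin{corollary}\label{cor-main}
With the same constants, for every $\eps\in\,]0,1[$, $0\le t_0<t\le T$ and $y<y_0-x_0\eps(t-t_0)$,
\begin{align*}
 \Gamma(x,y,t;x_0,y_0,t_0)&\ge\frac{c^-}{x_0^2(t-t_0)^2}
 \exp\big(-C^-\Psi(x,y+x_0\eps(t-t_0),t-\eps(t-t_0);x_0,y_0,t_0)\big),\\
 \Gamma(x,y,t;x_0,y_0,t_0)&\le\frac{C^+}{x_0^2(t-t_0)^2}
 \exp\big(-c^+\Psi(x,y-x_0\eps,t+\eps;x_0,y_0,t_0)\big).
\end{align*}
\end{corollary}

\subsection{Comparison with the literature}\label{s-literature}

The proof in \cite{CPR} draws on the regularity theory of Kolmogorov equations. For the lower bound it uses the Harnack
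inequality of Golse, Imbert, Mouhot and Vasseur \cite{GIMV}, the Gaussian bounds of Lanconelli, Pascucci and Polidoro
\cite{LPP}, the Green function of Di Francesco and Polidoro \cite{DP}, and Harnack chains. For the upper bound it uses
the Moser estimate of Cinti, Pascucci and Polidoro \cite{CPP} and the Hamilton--Jacobi--Bellman equation of $\Psi$. The
function $\Psi$ itself is computed by the Pontryagin Maximum Principle. Anceschi, Muzzioli and Polidoro \cite{AMP} rely
on that result to extend the shifted bounds to coefficients of H\"older class. For constant coefficients, Yor
\cite{Yor} expressed the density as an oscillatory integral, whose small time behaviour was studied by Pirjol
\cite{Pirjol}.

For the Kolmogorov equation with measurable coefficients, Auscher, Imbert and Niebel \cite{AIN} constructed the
fundamental solution and bounded it from above. The work closest to ours in aim is that of Dietert and Niebel
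\cite{DN}, who bound it from below without a Harnack inequality. They prove Nash's $G$ bound from the Gaussian upper
bound by means of critical kinetic trajectories, and then use a chain argument. We use none of the above results. Our
tools are integration by parts and textbook facts about diffusions, which we recall where they are needed.

Several ingredients have known sources. Entropy enters the subject with Nash \cite{Nash}. The identities
\eqref{e-entropy} are familiar from the theory of Schr\"odinger bridges, where they express the entropic cost as
kinetic energy plus Fisher information; see Chen, Georgiou and Pavon \cite{CGP}, and Gentil, L\'eonard and Ripani
\cite{GLR}. That formula suggested \eqref{e-idea}, of which we know no earlier statement. The proof of Proposition
\ref{p-L2} adapts an extrapolation argument of Coulhon \cite{Coulhon}. Conditioning on all Gaussian coordinates but one,
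as in \eqref{e-q}, is the simplest case of the stratification method of Davydov, Lifshits and Smorodina \cite{DLS}. The
splitting at half time in Section \ref{s-upper} goes back to Aronson and also appears in \cite{CPR}; we use the weighted
form found in Grigor'yan \cite{Grigoryan}.

\section{The Diffusion and its Model}\label{s-stoch}

In this section we fix the notation and collect the probabilistic facts we need. We may assume
$\lambda\le1\le\Lambda$. The letters $C,c$ denote positive constants depending on $\lambda,\Lambda,T$, while $K,k$
denote positive constants depending on $\lambda,\Lambda$ only. All of them may change from line to line.

\subsection{The diffusion and its dual}\label{s-diff}

We use the variables $v=\log x$ and $s=T-t$. Points of $\R^2$ are written $z=(v,y)$, $z'=(v',y')$, and we always put
$x=e^v$, $x'=e^{v'}$. The symbols $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ refer to $L^2(\R^2,dz)$. Then
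$\L=\p_s+\A$, where $\A$ and its formal adjoint are
\[
 \A=\p_v(a\,\p_v)+b\,\p_v+e^v\p_y,\qquad \A^*=\p_v(a\,\p_v)-b\,\p_v-e^v\p_y-(\p_vb).
\]
From \eqref{e-hyp} we get
\begin{equation}\label{e-hyp2}
 \lambda\le a\le\Lambda,\qquad |b|\le\Lambda,\qquad |\p_va|,\ |\p_vb|\le2\Lambda .
\end{equation}
The diffusion $Z=(V,Y)$ generated by $\A$ solves
\[
 dV=(\p_va+b)\,ds+\sqrt{2a}\,dW,\qquad dY=e^V ds .
\]
It does not explode, because the first equation has bounded coefficients. Its transition density $p_{s,s'}(z,z')$ is
related to $\Gamma$ by
\begin{equation}\label{e-Gamma-p}
 \Gamma(x,y,t;x',y',t')=\frac1{x'}\,p_{T-t,\,T-t'}(z,z').
\end{equation}
Since $Y$ is strictly increasing and $p_{s,s'}$ is continuous,
\begin{equation}\label{e-support}
 p_{s,s'}(z,z')=0\qquad\text{for }y'\le y .
\end{equation}

The \emph{dual diffusion} $\hat Z=(\hat V,\hat Y)$ runs towards decreasing times, with generator $\A^*+\p_vb$. When its
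paths are read in increasing time, they too satisfy $d\hat Y=e^{\hat V}ds$. If $Z_s=z$ and $\hat Z_{s'}=z'$, then for
$\phi,\psi\ge0$
\begin{equation}\label{e-FK}
\begin{split}
 P_{s,s'}\phi(z)&:=\int p_{s,s'}(z,z')\phi(z')\,dz'=\E\,\phi(Z_{s'}),\\
 P^*_{s,s'}\psi(z')&:=\int\psi(z)p_{s,s'}(z,z')\,dz
 =\E\Big[\psi(\hat Z_s)\exp\Big(-\int_s^{s'}\p_vb(\hat Z_u,u)\,du\Big)\Big].
\end{split}
\end{equation}
The exponential lies between $e^{-2\Lambda T}$ and $e^{2\Lambda T}$. In particular $\|P_{s,s'}\phi\|\le C\|\phi\|$, by
Schur's test.

We justify the second formula in \eqref{e-FK} by a truncation that will be used again. Choose $\pi_n\in C_c^\infty(\R)$
with $|\pi_n'|\le1$ and $\pi_n(u)=u$ for $|u|\le n$, and compose the three coefficients $a,b,e^v$ with the map
$z\mapsto(\pi_n(v),\pi_n(y))$. This preserves \eqref{e-hyp2} and makes the coefficients bounded with all their
derivatives. For such coefficients and for $\phi,\psi\in C_c^\infty(\R^2)$, the two expectations are smooth in space and
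are classical solutions of $\p_sf+\A f=0$ and $\p_{s'}g=\A^*g$, respectively. They are also smooth in any parameter on
which the coefficients depend in the same smooth way \cite[Chapter 2]{Krylov}. They decrease rapidly in space with their
derivatives, because the derivatives of the stochastic flow have bounded moments, while the probability of reaching the
support of the datum has Gaussian decay. Hence $\langle f,g\rangle$ is constant in time, which is the asserted duality.
The truncation does not affect the paths until they leave $[-n,n]^2$. So both expectations converge locally uniformly as
$n\to\infty$, and \eqref{e-FK} follows, at every point by continuity.

\begin{lemma}\label{l-osc}
Let $O_I$ be the oscillation of $V$, or of $\hat V$, on a time interval $I\subset[0,T]$. Then
\begin{equation}\label{e-osc}
 \P\big(O_I^2>R|I|\big)\le Ce^{-kR}\qquad\text{for every }R>0 .
\end{equation}
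Moreover,
\begin{equation}\label{e-weight}
 P_{s,s'}(x^{-\alpha})\le Cx^{-\alpha},\qquad P^*_{s,s'}(x^{-\alpha})\le Cx^{-\alpha}\qquad\text{for }0\le\alpha\le1 .
\end{equation}
\end{lemma}

\begin{proof}
On $I$ the drift is at most $3\Lambda$ in size, and the martingale part $M$ has quadratic variation at most
$2\Lambda|I|$. Thus $O_I^2\le8\sup M^2+18\Lambda^2T|I|$, and the exponential martingale inequality
$\P(\sup|M|\ge u)\le2e^{-u^2/(4\Lambda|I|)}$ gives \eqref{e-osc}. It follows that $\E\,e^{O_I}\le C$, which implies
\eqref{e-weight} by \eqref{e-FK}.
\end{proof}

The bounds \eqref{e-hyp2} are unaffected by a translation in time. We therefore state all estimates on an interval
$[0,\tau]$ with $0<\tau\le T$, and apply them on any subinterval of $[0,T]$.

\subsection{The density of the model}

Let $a\equiv1$, $b\equiv0$, and write $Q_\tau$, $q_\tau$ in place of $P_{0,\tau}$, $p_{0,\tau}$. Now $V=v+\sqrt2\,W$.
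Given $V_\tau=v'$, we have $V=\ell+B$, where $\ell$ is the affine function with $\ell(0)=v$, $\ell(\tau)=v'$, and
$B/\sqrt2$ is a Brownian bridge on $[0,\tau]$. Put
\begin{equation}\label{e-h}
 h(s)=\frac{2\sqrt\tau}{\pi}\sin\frac{\pi s}\tau,\qquad\text{so that}\qquad
 \int_0^\tau h=\frac{4\tau^{3/2}}{\pi^2},\qquad\int_0^\tau h^2=\frac{\sqrt\tau}2\int_0^\tau h .
\end{equation}
The function $h$ is an eigenfunction of the covariance of $B$, with eigenvalue $2\tau^2/\pi^2=\int h^2$. Hence
$\xi=\int hB\big/\int h^2$ is a standard normal variable, independent of $B^\perp=B-\xi h$, and $\int hB^\perp=0$. We
have $Y_\tau-y=H(\xi)$, where
\[
 H(\eta)=\int_0^\tau\exp\big(\ell+B^\perp+\eta h\big)\,ds
\]
is an increasing diffeomorphism of $\R$ onto $\R^+$. Conditioning on $B^\perp$ and changing variable, we find for $y'>y$
\begin{equation}\label{e-q}
 q_\tau(z,z')=\frac{e^{-(v'-v)^2/4\tau}}{\sqrt{8\pi^2\tau}}\;\E\bigg[\frac{e^{-\xi_*^2/2}}{H'(\xi_*)}\bigg],
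 \qquad\xi_*=H^{-1}(y'-y).
\end{equation}
We only use $q_\tau$ under integral signs, so we may take \eqref{e-q} as its definition. Jensen's inequality for the
measure $h\,ds$, which is symmetric about $\tau/2$, gives
$H'(\eta)\ge\big(\int h\big)\sqrt{xx'}\,e^{\eta\sqrt\tau/2}$. Since $-\eta^2/2-\eta\sqrt\tau/2\le T/8$, we obtain
\begin{equation}\label{e-q-upper}
 q_\tau(z,z')\le\frac{C}{\tau^2\sqrt{xx'}} .
\end{equation}

\section{A Comparison Inequality for Degenerate Operators}\label{s-comp}

We now prove \eqref{e-idea}, and deduce from it an $L^2$ estimate of the fundamental solution.

\begin{proposition}\label{p-comp}
Let $\phi,\psi\in L^2(\R^2)$ be non-negative, and set $N=e^{2\Lambda T}\|\phi\|\,\|\psi\|$,
$\theta=e^{-2\Lambda/\lambda}$. Then
\begin{equation}\label{e-comp}
 \langle\psi,P_{0,\tau}\phi\rangle\le N^{1-\theta}\langle\psi,Q_\tau\phi\rangle^\theta,\qquad
 \langle\psi,Q_\tau\phi\rangle\le N^{1-\theta}\langle\psi,P_{0,\tau}\phi\rangle^\theta .
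\end{equation}
\end{proposition}

\begin{proof}
By density we may take $\phi,\psi\in C_c^\infty(\R^2)$. By Section \ref{s-diff} we may then suppose that the
coefficients of both operators are truncated. For $\mu\in[0,1]$ let $\A_\mu$ be the operator with $a_\mu=1-\mu+\mu a$
and $\mu b$ in place of $a$ and $b$, and let $P^\mu$ be its evolution operator. The functions
\[
 f_s=P^\mu_{s,\tau}\phi,\qquad g_s=(P^\mu_{0,s})^*\psi
\]
are non-negative, smooth and rapidly decreasing, and they solve $\p_sf+\A_\mu f=0$, $\p_sg=\A_\mu^*g$. The number
$m(\mu)=\langle f_s,g_s\rangle$ does not depend on $s$. We have to compare $m(0)=\langle\psi,Q_\tau\phi\rangle$ with
$m(1)=\langle\psi,P_{0,\tau}\phi\rangle$. Double integrals below are taken over $[0,\tau]\times\R^2$.

\smallskip
{\bf Step 1.} We differentiate the equation of $f$ in $\mu$ and integrate it against $g$. This gives Duhamel's formula
\[
 m'(\mu)=\iint g\,(\A_1-\A_0)f=\iint\big((1-a)\,\p_vf\,\p_vg+b\,g\,\p_vf\big).
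\]
Set
\[
 F=\iint a_\mu\Big(g\,\frac{(\p_vf)^2}{f}+f\,\frac{(\p_vg)^2}{g}\Big).
\]
Each numerator vanishes at the zeros of its denominator, and we read the quotient there as $0$. We have
$|1-a|,|b|\le\Lambda$ and $a_\mu\ge\lambda$, so Young's inequality yields
\begin{equation}\label{e-mprime}
 |m'|\le\frac\Lambda\lambda\,F+\frac\Lambda2\,\tau m .
\end{equation}

{\bf Step 2.} We estimate $F$ when $m>0$. By the chain rule,
\begin{equation}\label{e-entropy}
 (\p_s+\A_\mu)(f\log f)=a_\mu\frac{(\p_vf)^2}f,\qquad
 (\p_s-\A_\mu^*)(g\log g)=-a_\mu\frac{(\p_vg)^2}g-\mu(\p_vb)\,g .
\end{equation}
We integrate the first identity against $g$, the second against $f$, and subtract. The result is
\begin{equation}\label{e-F}
 F=\int\phi\,g_\tau\log\frac{\phi}{g_\tau}\,dz+\int\psi f_0\log\frac\psi{f_0}\,dz-\mu\iint(\p_vb)fg .
\end{equation}
To deal with the zeros of $f$ and $g$, one makes this computation with $(u+\delta)\log(u+\delta)$ in place of $u\log u$.
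The denominators in \eqref{e-entropy} become $f+\delta$ and $g+\delta$, and the last factor $g$ becomes
$g-\delta\log(g+\delta)$. Then \eqref{e-F} follows as $\delta\to0$, by monotone and dominated convergence.

Both $\phi g_\tau/m$ and $\psi f_0/m$ are probability densities. Therefore, by Jensen's inequality,
\begin{equation}\label{e-Jensen}
 F\le m\log\frac{\|\phi\|^2}m+m\log\frac{\|\psi\|^2}m+2\Lambda\tau m .
\end{equation}

{\bf Step 3.} By \eqref{e-mprime} and \eqref{e-Jensen}, the function $L=\log(N/m)$ satisfies
\[
 |L'|\le\frac{2\Lambda}\lambda\,L\qquad\text{wherever }m>0 .
\]
By Gronwall's lemma, $L$ is bounded on every interval where $m>0$. Hence $m$ vanishes either identically or nowhere. In
the first case \eqref{e-comp} is trivial. In the second we get $L(1)\ge\theta L(0)$ and $L(0)\ge\theta L(1)$, which is
\eqref{e-comp}.
\end{proof}

\begin{proposition}\label{p-L2}
For all $z,z'\in\R^2$,
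\[
 \|p_{0,\tau}(z,\cdot)\|\le\frac C{\tau\sqrt x},\qquad\|p_{0,\tau}(\cdot,z')\|\le\frac C{\tau\sqrt{x'}} .
\]
\end{proposition}

\begin{proof}
Take a non-negative $\psi\in C_c^\infty(\R^2)$, and put
\[
 g_s=P^*_{0,s}\psi,\qquad\beta=\int\psi\,x^{-1/2}dz,\qquad M=\sup_{0<s\le\tau}s\|g_s\|<\infty .
\]
By \eqref{e-weight} we have $\int g_s\,x^{-1/2}dz\le C\beta$ for every $s$. So \eqref{e-q-upper} gives
$\langle g_{s/2},Q_{s/2}\,g_s\rangle\le C\beta^2/s^2$, and the first inequality in \eqref{e-comp} gives
\[
 \|g_s\|^2=\langle g_{s/2},P_{s/2,s}\,g_s\rangle
 \le C\Big(\frac{M^2}{s^2}\Big)^{1-\theta}\Big(\frac{\beta^2}{s^2}\Big)^{\theta}.
\]
Thus $M\le CM^{1-\theta}\beta^\theta$, that is, $M\le C\beta$. The first estimate follows from Fatou's lemma as $\psi$
tends to the Dirac mass at $z$. For the second, we argue in the same way with $f_s=P_{\tau-s,\tau}\phi$ and
$\|f_s\|^2=\langle f_s,P_{\tau-s,\tau-s/2}\,f_{s/2}\rangle$.
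\end{proof}

The map $z'\mapsto p_{s,\tau}(\cdot,z')$ is pointwise continuous and locally bounded in $L^2$, hence weakly continuous.
So the Chapman--Kolmogorov identity
\begin{equation}\label{e-CK}
 p_{0,\tau}(z,z')=\langle p_{0,s}(z,\cdot),p_{s,\tau}(\cdot,z')\rangle,\qquad0<s<\tau,
\end{equation}
holds at every point. Choosing $s=\tau/2$, we get the on-diagonal estimate
\begin{equation}\label{e-diag}
 p_{0,\tau}(z,z')\le\frac C{\tau^2\sqrt{xx'}} .
\end{equation}

\section{The Control Problem and the Lower Bound}\label{s-lower}

We first determine $\Psi$ up to a constant factor. We then bound the density of the model from below, and transfer this
bound to $\L$ by Proposition \ref{p-comp}. Throughout the section $y<y'$.

\subsection{The size of the value function}

Put $\bar x=(y'-y)/\tau$. In terms of the path $\gamma=\log q_1$, the value function \eqref{e-Psi} for the time $\tau$ is
\[
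 \Psi_\tau(z,z')=\inf\Big\{\int_0^\tau\dot\gamma^2\ :\ \gamma(0)=v,\ \ \gamma(\tau)=v',\ \
 \frac1\tau\int_0^\tau e^\gamma=\bar x\Big\}.
\]
We measure how far $x$ and $x'$ are from the average $\bar x$ by the number
\[
 \rho=\rho_\tau(z,z')=\min\big\{r\ge0\ :\ x/\bar x\in J_r,\ \ x'/\bar x\in J_r\big\},\qquad J_r=\big[e^{-r},(1+r)^2\big].
\]
Then $e^\ell/\bar x\in J_\rho$ on $[0,\tau]$, and $|v'-v|\le3\rho$. For $0\le\delta\le1$ we have
$(1+r)e^{\delta/2}\le1+2r+\delta$, and therefore
\begin{equation}\label{e-J}
 [e^{-\delta},e^\delta]\cdot J_r\subset J_{2r+\delta}.
\end{equation}
To lower the average of a path we shall use the function
\[
 d_r=2\log\big(1+(2r+r^2)\chi\big),\qquad\text{where}\quad\chi(s)=\frac2\tau\min\{s,\tau-s\}.
\]
It vanishes at $0$ and $\tau$, and a direct integration gives
\begin{equation}\label{e-d}
 0\le d_r\le4r,\qquad\frac1\tau\int_0^\tau e^{-d_r}=\frac1{(1+r)^2},\qquad
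 \int_0^\tau\dot d_r^{\,2}=\frac{16(2r+r^2)^2}{\tau(1+r)^2}\le\frac{64r^2}\tau .
\end{equation}

\begin{lemma}\label{l-Psi}
We have $\rho^2\le\tau\Psi_\tau(z,z')\le73\rho^2$.
\end{lemma}

\begin{proof}
Let $\gamma$ be an admissible path with cost $E$, and let $w=\gamma-\log\bar x$. The average of $e^w$ is $1$, so $w$
vanishes somewhere. Hence, on $[0,\tau]$,
\[
 |w|\le\int_0^\tau|\dot w|\le\sqrt{\tau E},\qquad
 e^{w/2}-1\le\frac12\int_0^\tau|\dot w|\,e^{w/2}\le\sqrt{\tau E}.
\]
This shows that $\rho\le\sqrt{\tau E}$.

Conversely, the average of $e^{\ell-d_\rho}$ is at most $\bar x$ by \eqref{e-d}, and that of $e^{\ell+2\rho\chi}$ is at
least $\bar x$ by Jensen's inequality. So some convex combination of $\ell-d_\rho$ and $\ell+2\rho\chi$ is admissible.
As $\dot\ell$ is constant, these two paths cost at most $(9+64)\rho^2/\tau$ and $(9+16)\rho^2/\tau$. The claim follows
because the cost is convex.
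\end{proof}

\subsection{The lower bound}

In the next two proofs we set
\begin{equation}\label{e-r}
 \delta=\sqrt{\tau/T}\le1,\qquad r=2\rho+\delta,\qquad\text{so that}\qquad\frac{r^2}\tau\le\frac{8\rho^2}\tau+\frac2T .
\end{equation}

\begin{lemma}\label{l-q-lower}
We have $q_\tau(z,z')\ge c\,\tau^{-2}(xx')^{-1/2}\,e^{-K\rho^2/\tau}$.
\end{lemma}

\begin{proof}
We restrict the expectation in \eqref{e-q} to the event $G=\{\max|B+d_r|\le\delta\}$. By the Cameron--Martin formula,
the symmetry of $B$ and \eqref{e-d},
\[
 \P(G)=e^{-\frac14\int\dot d_r^{\,2}}\;\E\Big[\cosh\Big(\frac12\int_0^\tau\dot d_r\,dB\Big);\ \max|B|\le\delta\Big]
 \ge c\,e^{-16r^2/\tau}.
\]
Here we used that, by scaling, $\P(\max|B|\le\delta)$ is a positive number depending only on $T$.

On $G$ we have $|B|\le5r$, so $|\xi|\le10r/\sqrt\tau$ by \eqref{e-h}. Next, \eqref{e-J} gives
$e^{\ell+B}\le(1+r)^2\bar x\,e^{-d_r}$. Hence $H(\xi)\le\tau\bar x=H(\xi_*)$, that is, $\xi\le\xi_*$. On the other hand,
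by Jensen's inequality,
\[
 \bar x=\frac1\tau\int_0^\tau e^{\ell+B+(\xi_*-\xi)h}
 \ge\bar x\,\exp\Big(-\rho-5r+\frac{4\sqrt\tau}{\pi^2}(\xi_*-\xi)\Big),
\]
so that $\xi_*-\xi\le15r/\sqrt\tau$. Since $h\le\sqrt\tau$, we conclude that on $G$
\[
 |\xi_*|\le\frac{25r}{\sqrt\tau},\qquad H'(\xi_*)\le\sqrt\tau\,H(\xi_*)=\tau^{3/2}\bar x\le\tau^{3/2}e^\rho\sqrt{xx'} .
\]
We insert these bounds in \eqref{e-q}, and use \eqref{e-r} together with $|v'-v|\le3\rho$ and $\rho\le\rho^2/\tau+T$.
\end{proof}

\begin{proposition}[Lower bound]\label{p-lower}
We have $p_{0,\tau}(z,z')\ge c\,\tau^{-2}(xx')^{-1/2}\,e^{-K\Psi_\tau(z,z')}$.
\end{proposition}

\begin{proof}
We let the two poles spread for a short time $\sigma$, and compare with the model on the remaining interval. Put
\[
 \sigma=\kappa\tau\,\frac{\delta^2}{r^2}\le\kappa\tau,\qquad
 \psi=p_{0,\sigma}(z,\cdot),\qquad\phi=p_{\tau-\sigma,\tau}(\cdot,z'),\qquad D=\frac1{\tau^2\sqrt{xx'}} .
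\]
Since $\delta^2/\sigma\ge1/(\kappa T)$, Lemma \ref{l-osc} allows us to fix $\kappa\in\,]0,1/24]$, depending only on
$\lambda,\Lambda,T$, so that $\P(O_I\le\delta)\ge1/2$ whenever $|I|=\sigma$. Consider the sets
\[
 S=\Big\{z_1:\ x_1,\ \frac{y_1-y}\sigma\in[xe^{-\delta},xe^\delta]\Big\},\qquad
 S'=\Big\{z_2:\ x_2,\ \frac{y'-y_2}\sigma\in[x'e^{-\delta},x'e^\delta]\Big\}.
\]
By \eqref{e-FK} and the choice of $\kappa$, we have $\int_S\psi\ge\frac12$ and $\int_{S'}\phi\ge\frac12e^{-2\Lambda T}$.

Let $z_1\in S$ and $z_2\in S'$. By \eqref{e-J}, the four numbers
\[
 \frac{x_1}{\bar x},\qquad\frac{x_2}{\bar x},\qquad\alpha=\frac{y_1-y}{\sigma\bar x},\qquad
 \alpha'=\frac{y'-y_2}{\sigma\bar x}
\]
belong to $J_r$. In particular $|1-\alpha|$ and $|1-\alpha'|$ are at most $2r+r^2\le3r^2/\delta$. The new average
$\tilde x=(y_2-y_1)/(\tau-2\sigma)$ therefore satisfies
\[
 \Big|\frac{\tilde x}{\bar x}-1\Big|=\frac{\sigma\,|2-\alpha-\alpha'|}{\tau-2\sigma}
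 \le\frac{2\sigma}\tau\cdot\frac{6r^2}\delta=12\kappa\delta\le\frac\delta2 .
\]
Thus $\bar x/\tilde x\in[e^{-\delta},e^\delta]$, and \eqref{e-J} gives $\rho_{\tau-2\sigma}(z_1,z_2)\le2r+\delta\le3r$.
Applying Lemma \ref{l-q-lower} on $S\times S'$, we obtain
\[
 \langle\psi,Q_{\tau-2\sigma}\phi\rangle\ge c\,D\,e^{-Kr^2/\tau}.
\]
Moreover $\tau/\sigma=Tr^2/(\kappa\tau)$, so Proposition \ref{p-L2} gives
\[
 N=e^{2\Lambda T}\|\phi\|\,\|\psi\|\le CD\,(\tau/\sigma)^2\le CD\,e^{r^2/\tau}.
\]
By \eqref{e-CK} and the second inequality in \eqref{e-comp},
\[
 p_{0,\tau}(z,z')=\langle\psi,P_{\sigma,\tau-\sigma}\phi\rangle
 \ge N^{1-1/\theta}\langle\psi,Q_{\tau-2\sigma}\phi\rangle^{1/\theta}\ge c\,D\,e^{-Kr^2/\tau}.
\]
Finally $r^2/\tau\le8\Psi_\tau(z,z')+2/T$, by \eqref{e-r} and Lemma \ref{l-Psi}.
\end{proof}

\section{Upper Bound and Proof of the Main Theorem}\label{s-upper}

It remains to add the exponential factor to \eqref{e-diag}.

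\begin{proposition}[Upper bound]\label{p-upper}
For $y<y'$ we have $p_{0,\tau}(z,z')\le C\,\tau^{-2}(xx')^{-1/2}\,e^{-k\Psi_\tau(z,z')}$.
\end{proposition}

We need the following consequence of Lemma \ref{l-osc}.

\begin{lemma}\label{l-moment}
There is $k_0>0$, depending only on $\lambda,\Lambda$, such that $\E\exp\big(k_0\Psi_\tau(Z_0,Z_\tau)\big)\le C$ for every
starting point. The same holds for $\hat Z$.
\end{lemma}

\begin{proof}
Given $R>0$, put $r=\sqrt{R\tau}$ and $\sigma=\min\{\tau,1/R\}$. By \eqref{e-osc}, outside an event of probability at
most $Ce^{-kR}$, the oscillation of $V$ is at most $r$ on $[0,\tau]$, and at most $1$ on $[0,\sigma]$ and on
$[\tau-\sigma,\tau]$. For such a path, let $u$ be either $e^{V_0}/\bar x$ or $e^{V_\tau}/\bar x$, where
$\bar x=\frac1\tau\int_0^\tau e^V$. The first condition gives $e^{-r}\le u\le e^r$. The second gives
$u\le e\tau/\sigma=e\max\{1,r^2\}$. Using the former upper bound if $r\le1$, and the latter if $r>1$, we find
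$u\in J_{2r}$. By Lemma \ref{l-Psi}, $\Psi_\tau(Z_0,Z_\tau)\le292R$. Hence $\Psi_\tau(Z_0,Z_\tau)$ has an exponential
tail, and the claim follows. The argument applies unchanged to $\hat Z$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p-upper}]
Let $k=k_0/4$, and put
\[
 U(\zeta)=e^{k\Psi_{\tau/2}(z,\zeta)}\,p_{0,\tau/2}(z,\zeta),\qquad
 \hat U(\zeta)=e^{k\Psi_{\tau/2}(\zeta,z')}\,p_{\tau/2,\tau}(\zeta,z'),
\]
each function being zero where the density vanishes. Concatenation of controls shows that
$\Psi_\tau(z,z')\le\Psi_{\tau/2}(z,\zeta)+\Psi_{\tau/2}(\zeta,z')$. Hence, by \eqref{e-CK},
\[
 e^{k\Psi_\tau(z,z')}\,p_{0,\tau}(z,z')\le\|U\|\,\|\hat U\| .
\]
In $\|U\|^2$ we estimate one of the two factors $p_{0,\tau/2}$ by \eqref{e-diag}. The Cauchy--Schwarz inequality,
\eqref{e-weight} and Lemma \ref{l-moment} then give
\[
 \|U\|^2\le\frac C{\tau^2\sqrt x}\,\Big(\E\,e^{-V_{\tau/2}}\Big)^{1/2}
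 \Big(\E\,e^{k_0\Psi_{\tau/2}(z,Z_{\tau/2})}\Big)^{1/2}\le\frac C{\tau^2x}.
\]
In the same way, with the dual diffusion, $\|\hat U\|^2\le C/(\tau^2x')$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th-main}]
We use \eqref{e-Gamma-p} with $(x',y',t')=(x_0,y_0,t_0)$, and put $\tau=t-t_0$. The vanishing of $\Gamma$ for $y\ge y_0$
is \eqref{e-support}. For $y<y_0$, Propositions \ref{p-lower} and \ref{p-upper} give
\[
 \frac{c}{x_0^2\tau^2}\sqrt{\frac{x_0}x}\;e^{-K\Psi}\le\Gamma(x,y,t;x_0,y_0,t_0)\le
 \frac{C}{x_0^2\tau^2}\sqrt{\frac{x_0}x}\;e^{-k\Psi}.
\]
Every admissible control satisfies $\int\omega=\log(x_0/x)$, so
\[
 \Big|\log\sqrt{\frac{x_0}x}\Big|\le\frac12\sqrt{\tau\Psi}\le\frac k2\,\Psi+\frac T{8k}.
\]
This proves \eqref{e-main}, with $C^-=K+k/2$ and $c^+=k/2$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-main}]
Let $\sigma>0$. A control that steers $(x,y)$ to $(x_0,y_0)$ also steers $(x,y-x_0\sigma)$ to $(x_0,y_0-x_0\sigma)$. From
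there, the zero control leads to $(x_0,y_0)$ in time $\sigma$ at no cost. Hence
\[
 \Psi(x,y-x_0\sigma,t+\sigma;x_0,y_0,t_0)\le\Psi(x,y,t;x_0,y_0,t_0).
\]
With $\sigma=\eps$, this inequality and \eqref{e-main} give the upper bound. With $\sigma=\eps(t-t_0)$, and with
$(x,y+x_0\sigma,t-\sigma)$ in place of $(x,y,t)$, they give the lower bound.
\end{proof}

\end{document}
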